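# Quantifier elimination for metric valued fields by one resultant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Yaacov proved that the theory ACMVF of algebraically closed metric valued fields eliminates quantifiers and is the model completion of the theory MVF of metric valued fields. We give a direct elementary proof. Every quantifier-free formula is approximated by a ratio of two weighted maxima of absolute values of polynomials, and the supremum of such a ratio can be read off exactly from the coefficients of a Sylvester resultant.

## 1. Introduction

### The theorem

A *valued field* is a field $K$ with a non-Archimedean absolute value $|\cdot|\colon K\to[0,\infty)$. Points $a=[a^\circ:a^*]$ of the projective line $K\mathbf P^1$ are always normalised so that $\max(|a^\circ|,|a^*|)=1$.

A *form* is an integer polynomial in pairs of variables $(X_i,X_i^*)$ that is homogeneous in each pair. Zero counts as a form of every degree. For a form $F$ in $n$ pairs, $|F|$ is a well-defined function $(K\mathbf P^1)^n\to[0,1]$. For $P\in\mathbf Z[X_1,\dots,X_n]$, let $P^h$ be the form obtained by homogenising each variable separately.

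Following [1], regard $K\mathbf P^1$ as a structure of continuous logic with the constant, predicates and metric
$$\infty=[1:0],\qquad \|P\|=|P^h|,\qquad \operatorname{dist}(a,b)=|a^\circ b^*-a^*b^\circ|.$$
A *quantifier-free formula* is a continuous $[0,1]$-valued function of finitely many atomic formulas. General formulas also use $\sup$ and $\inf$. A theory *eliminates quantifiers* if every formula is a limit of quantifier-free formulas, uniformly over all models and all values of the variables.

The theory MVF describes projective lines over complete valued fields. The theory ACMVF adds that the field is algebraically closed and non-trivially valued. Their axioms are recalled in §4.

**Theorem A** (Ben Yaacov [1, Theorem 2.4]). *ACMVF eliminates quantifiers and is the model completion of MVF.*

### Previous proofs

The proof in [1] is a back-and-forth between saturated models. An isomorphism of subfields is extended to the completions, and then to the algebraic closures by uniqueness of the extension of a complete absolute value. It is then extended to a transcendental element by a case analysis involving the value group and the residue field.

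Rideau-Kikuchi, Scanlon and Simon [9, Proposition 3.7] prove a version for valuation rings, in a different language. They use saturated models and Robinson's quantifier elimination for algebraically closed valued fields [10].

These are the proofs known to me. Neither exhibits the quantifier-free formula.

### What is new

Call a function $\max_j c_j|F_j|$, with finitely many forms $F_j$ and real $c_j\ge0$, a *gauge*. Call $p/q$ a *ratio* if $p$ and $q$ are gauges and one term of $q$ is a positive constant. We prove the following more precise statement.

**Theorem B.** *Uniformly over all algebraically closed non-trivially valued fields:*

1. *every quantifier-free formula is a uniform limit of ratios;*
2. *if $\psi(x,y)$ is a ratio, with $y$ a single variable, then $\sup_y\psi(x,y)$ is exactly equal to a finite maximum of roots of ratios in $x$, given by formula (2) below.*

The new step is to eliminate the quantifier by this identity. It replaces the compactness theorem, saturated models, the back-and-forth criterion, the uniqueness theorem for absolute values, and the case analysis of transcendental extensions.

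The proof of Theorem B (§§2–3) takes place inside one field, which need not be complete. Its only inputs are the basic properties of the resultant of two binary forms and the compactness of a real cube.

Section 4 matches the axioms of [1] with fields, so that no result of [1] is assumed. Only there do we use the classical existence of complete algebraically closed extensions, which the model completion statement itself requires. Section 5 is an optional supplement. The separate results of [1] on stability and real closed fields are not treated here.

### Credit for the ingredients

Formula (2) has the shape of the classical spectral value of a monic polynomial [3], and it is analogous to Rees's multiplicity criterion for integral dependence [8]. Gauss norms of resultants are standard local heights [4, §3.8]. The device of changing one argument of a resultant at a time appears in [2, §2], where quantifier elimination is an input. Lemma 3 uses Stone's covering argument and is an elementary relative of Gubler's density theorem for model functions [6].

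## 2. The supremum of a ratio

In this section $K$ is algebraically closed and non-trivially valued.

For weights $c\in[0,\infty)^n$ and $P=\sum p_\alpha S^\alpha\in K[S_1,\dots,S_n]$, define the Gauss norm and the polydisc by
$$|P|_c=\max_\alpha|p_\alpha|c^\alpha,\qquad D(c)=\{s\in K^n:|s_i|\le c_i\text{ for all }i\},$$
where $0^0=1$. The following lemma is classical.

**Lemma 1.** *We have $|P|_c=\sup_{s\in D(c)}|P(s)|$ and $|PQ|_c=|P|_c|Q|_c$.*

*Proof.* Setting the variables of weight zero to $0$, we may assume all $c_i>0$. The ultrametric inequality gives $|P(s)|\le|P|_c$ on $D(c)$.

If $s\in(K^\times)^n$ and $(\log|s_i|)_i$ avoids a certain finite set of affine hyperplanes, then the non-zero terms of $P(s)$ have distinct absolute values. In that case $|P(s)|=\max_\alpha|p_\alpha s^\alpha|$.

The group $|K^\times|$ is non-trivial and divisible, hence dense in $(0,\infty)$. So we can let $|s_i|\to c_i$ within $D(c)$ while avoiding the hyperplanes of $P$, $Q$ and $PQ$. Then $|P(s)|\to|P|_c$, and likewise for $Q$ and $PQ$. Both claims follow. ∎

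The resultant $\operatorname{Res}(f,g)$ of two homogeneous polynomials of degree $d\ge1$ in $(Y,Y^*)$ is a fixed integer polynomial in their coefficients. It is homogeneous of degree $d$ in each argument and symmetric up to sign. Every such $f$ over $K$, including $f=0$, factors as $\prod_{i=1}^d(a_i^*Y-a_i^\circ Y^*)$ for some vectors $a_i=(a_i^\circ,a_i^*)\in K^2$, and then
$$\operatorname{Res}(f,g)=\prod_{i=1}^d g(a_i).\tag{1}$$
See [7, Chapter IV, §8]. In particular, $\operatorname{Res}(f,g)=0$ if $f$ and $g$ have a common zero in $K\mathbf P^1$, and $\operatorname{Res}(Y^d,Y^{*d})=1$.

Let $f_0,\dots,f_m\in K[Y,Y^*]$ be homogeneous of degree $d\ge1$, possibly zero, and let $c_1,\dots,c_m\ge0$. Assume that
$$f_1=Y^d,\qquad f_2=Y^{*d},\qquad c_1,c_2>0.$$
Expand the resultant of two generic linear combinations:
$$R(S,T)=\operatorname{Res}\Big(\sum_{j=0}^mS_jf_j,\ \sum_{j=0}^mT_jf_j\Big)=\sum_{\alpha,\beta}R_{\alpha\beta}S^\alpha T^\beta .$$
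For $0\le k\le 2d$ put
$$r_k=\max_{\alpha_0+\beta_0=k}\ |R_{\alpha\beta}|\prod_{j\ge1}c_j^{\alpha_j+\beta_j}.$$
The coefficient of $S_1^dT_2^d$ is $1$, so one of the terms of $r_0$ is the positive constant $(c_1c_2)^d$.

**Proposition 2.** *With this notation,*
$$\boxed{\ \sup_{y\in K\mathbf P^1}\ \frac{|f_0(y)|}{\max_{j\ge1}c_j|f_j(y)|}\;=\;\max_{1\le k\le 2d}\Big(\frac{r_k}{r_0}\Big)^{1/k}.\ }\tag{2}$$

For $d=1$ this is a version of Cramer's rule: the right side is
$$\frac{\max_{j\ge1}c_j|\det(f_0,f_j)|}{\max_{i,j\ge1}c_ic_j|\det(f_i,f_j)|}.$$

*Proof.* Let $\lambda$ and $\mu$ be the left and right sides of (2), and let $q=\max_{j\ge1}c_j|f_j|$. Write $c(\rho)=(\rho,c_1,\dots,c_m)$. Let $H(\sigma,\tau)$ be the Gauss norm of $R$ with weights $c(\sigma)$ on $S$ and $c(\tau)$ on $T$. Then $H$ is symmetric, and
$$H(\rho,\rho)=\max_{k\ge0}r_k\rho^k .$$
By Lemma 1, $H(\sigma,\tau)$ is also the supremum of $|R|$ on $D(c(\sigma))\times D(c(\tau))$.

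*Proof that $\lambda\le\mu$.* Fix $y$ with $f_0(y)\ne0$, and put $\rho=q(y)/|f_0(y)|>0$. Given $s,t\in D(c(0))$, replace their zeroth coordinates, which are $0$, by
$$s_0'=-\sum_{j\ge1}s_j\frac{f_j(y)}{f_0(y)},\qquad t_0'=-\sum_{j\ge1}t_j\frac{f_j(y)}{f_0(y)}.$$
The new points $s',t'$ lie in $D(c(\rho))$. Both linear combinations now vanish at $y$, so $R(s',t')=0$.

The terms of $R(s',t')$ with $\alpha_0+\beta_0=0$ add up to $R(s,t)$. The remaining terms therefore add up to $-R(s,t)$, whence
$$|R(s,t)|\le\max_{k\ge1}r_k\rho^k .$$
Taking the supremum over $s,t$ gives $r_0\le r_k\rho^k$ for some $k\ge1$. Thus $|f_0(y)|/q(y)=1/\rho\le\mu$.

*Proof that $\mu\le\lambda$.* Let $\rho>0$ satisfy $\rho\lambda\le1$, so that $\rho|f_0|\le q$ on $K^2$. It suffices to show that $\rho\mu\le1$.

For any fixed $s\in K^{m+1}$, formula (1) gives vectors $a_i\in K^2$ with
$$R(s,T)=\prod_{i=1}^d\ \sum_{j=0}^mT_jf_j(a_i).$$
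The $i$th factor has Gauss norm $q(a_i)$ for both $c(\rho)$ and $c(0)$. By multiplicativity, $|R(s,T)|_{c(\rho)}=|R(s,T)|_{c(0)}$.

Taking the supremum over $s\in D(c(\sigma))$ and using Lemma 1, we get $H(\sigma,\rho)=H(\sigma,0)$ for every $\sigma\ge0$. Apply this twice, using symmetry in between:
$$H(\rho,\rho)=H(\rho,0)=H(0,\rho)=H(0,0)=r_0 .$$
Hence $r_k\rho^k\le r_0$ for all $k$, that is, $\rho\mu\le1$. ∎

## 3. Eliminating a quantifier

**Lemma 3.** *Let $u\colon[0,1]^n\to[0,1]$ be continuous and let $\varepsilon>0$. There are $\delta\in(0,1)$, an integer $N\ge1$ and a finite set $W\subseteq[\delta,1]^n$ such that, for all $t\in[0,1]^n$,*
$$\Big|u(t)-\max_{w\in W}u(w)b_w(t)\Big|\le2\varepsilon,\qquad\text{where}\quad b_w(t)=\prod_{i=1}^n\left(\frac{w_i\max(t_i,\delta)}{\max(t_i,w_i)^2}\right)^{N}.$$

*Proof.* Choose $\delta$ so that $|u(t)-u(w)|\le\varepsilon$ whenever $\max_i|t_i-w_i|\le\delta$. Choose $N$ with $(1-\delta)^N\le\varepsilon$.

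Replacing each $t_i$ by $\max(t_i,\delta)$ leaves $b_w(t)$ unchanged and moves $u(t)$ by at most $\varepsilon$. So it suffices to achieve error $\varepsilon$ on $[\delta,1]^n$. There the $i$th fraction equals
$$\frac{\min(t_i,w_i)}{\max(t_i,w_i)}\le1-|t_i-w_i|.$$
It follows that $u(w)b_w(t)\le u(t)+\varepsilon$. This holds by the choice of $\delta$ when $\max_i|t_i-w_i|\le\delta$, and by the choice of $N$ otherwise.

Since $b_w(w)=1$, the open sets $\{t:u(w)b_w(t)>u(t)-\varepsilon\}$ cover $[\delta,1]^n$. Let $W$ index a finite subcover. ∎

**Proof of Theorem B(1).** Gauges are closed under products and maxima. So are ratios, because
$$\max(p/q,\ p'/q')=\max(pq',p'q)/(qq').$$
Every atomic formula is $|F|$ for a form $F$, since identifying two pairs of variables, or substituting $(1,0)$ for a pair, takes forms to forms. Thus a quantifier-free formula is $u(|F_1|,\dots,|F_n|)$ with $u$ continuous. Substituting $t_i=|F_i|$ in Lemma 3 approximates it by a ratio that does not depend on $K$. ∎

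**Proof of Theorem B(2).** Let $\psi=p/q$. Choose $d\ge1$ at least as large as the degree in $(Y,Y^*)$ of every form occurring in $p$ or $q$. Because points are normalised, a form $F$ of degree $e\le d$ in $(Y,Y^*)$ satisfies
$$|F|=\max\big(|Y^{d-e}F|,\ |(Y^*)^{d-e}F|\big).$$
So we may assume that all the forms have degree $d$ in $(Y,Y^*)$. The positive constant term $\gamma$ of $q$ becomes $\max(\gamma|Y^d|,\gamma|Y^{*d}|)$.

Suprema commute with finite maxima and with non-negative scalars, so we may assume that $p=|F_0|$. Write $q=\max_{j\ge1}c_j|F_j|$ with $F_1=Y^d$, $F_2=Y^{*d}$ and $c_1=c_2=\gamma$. For each value of $x$, Proposition 2 applied to $f_j=F_j(x,\cdot)$ gives
$$\sup_y\psi(x,y)=\max_{1\le k\le2d}\big(r_k(x)/r_0(x)\big)^{1/k}.$$

Scaling $f_j$ has the same effect on $R$ as scaling $S_j$ and $T_j$. Hence $R_{\alpha\beta}$, an integer polynomial in the coefficients of the $f_j$, is homogeneous of degree $\alpha_j+\beta_j$ in those of each $f_j$. It is therefore a form in $x$, independent of $K$.

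So each $r_k(x)$ is a gauge, and $r_0(x)$ has the constant term $\gamma^{2d}$. Thus each $r_k/r_0$ is a ratio. ∎

**Corollary 4.** *Every formula is a limit of quantifier-free formulas, uniformly over the projective lines of all algebraically closed non-trivially valued fields.*

*Proof.* Every non-zero form is uniquely $F=(X^*)^\alpha P^h$. So $|F|$ is the value of the quantifier-free formula
$$\langle F\rangle:=\|P(x)\|\prod_i\operatorname{dist}(x_i,\infty)^{\alpha_i}.\tag{3}$$
We also put $\langle0\rangle=\|0\|$. A finite maximum of roots of ratios, truncated at $1$, is therefore a quantifier-free formula.

Let $\varphi(x,y)$ be quantifier-free. By Theorem B(1) it is within any given $\varepsilon$ of a ratio $\psi$. Then $\sup_y\varphi$ is within $\varepsilon$ of $\min(1,\sup_y\psi)$, which is quantifier-free by Theorem B(2).

The corollary follows by induction on formulas, since connectives are uniformly continuous and $\inf_y\varphi=1-\sup_y(1-\varphi)$. ∎

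## 4. The axioms and the model completion

Structures in continuous logic are complete metric spaces. In the notation (3), the axioms of MVF in [1] are as follows.

- **(Perm)** $\|P\|$ does not depend on the order in which variables are listed, or on dummy variables.
- **(Norm)** $\max(\|x\|,\operatorname{dist}(x,\infty))=1$.
- **(Prod)** $\|PQ\|=\|P\|\,\|Q\|$.
- **(Ult)** $\langle F-G\rangle\le\max(\langle F\rangle,\langle G\rangle)$ for forms $F,G$ of the same multidegree.
- **(Dist)** $\operatorname{dist}(x,y)=\|x-y\|$.
- **(Lin)** $\inf_y\|P(x,y)\|=0$ whenever $\deg_YP=1$.

ACMVF extends the last axiom to all $P$ with $\deg_YP\ge1$, and adds $\inf_y\big|\|y\|-\tfrac12\big|=0$.

We use Kürschák's classical theorem: *every valued field embeds isometrically in a complete, algebraically closed, non-trivially valued field* [3, §§3.2, 3.4]. (For trivially valued $K$, first pass to $K((t))$.)

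For any such field $L$, the line $L\mathbf P^1$ is a model of ACMVF. It is complete, being a union of two copies of the closed unit disc. The first five axioms are immediate. The others hold because homogeneous polynomials of positive degree have zeros in $L\mathbf P^1$ and $|L^\times|$ is dense.

The next statement is also due to Ben Yaacov. We give a short proof that avoids checking the field axioms one by one.

**Lemma 5.** *Every model $M$ of MVF is isomorphic to $K\mathbf P^1$ for some valued field $K$. If $M$ is a model of ACMVF, then $K$ is algebraically closed and non-trivially valued.*

*Proof.* By (Norm), $\|x\|=1$ at $x=\infty$, so (Prod) gives $\|1\|=1$. Evaluating $\|0\|=\|0\|\,\|x-y\|$ at $x=y$ gives $\|0\|=0$. Since $P\mapsto P^h$ is multiplicative, so is $F\mapsto\langle F\rangle$.

*Embedding $M$ in a projective line.* List $M$ as $(a_i)_{i\in I}$, with each point repeated infinitely often. Take a pair $(X_i,X_i^*)$ for each $i$, and evaluate every $\langle F\rangle$ at $(a_i)$. This is unambiguous by (Perm). By (Norm), choose $U_i\in\{X_i,X_i^*\}$ with $\langle U_i\rangle=1$.

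Setting all $U_i=1$ maps the forms onto the polynomial ring $A$ over $\mathbf Z$ in the remaining variables. Any two forms can be brought to the same multidegree by multiplying them by monomials in the $U_i$. If they have the same image in $A$, they then become equal. Hence $\langle\cdot\rangle$ descends to a multiplicative function on $A$, which is ultrametric by (Ult).

Its zero set is a prime ideal, and the fraction field $K$ of the quotient is a valued field. By construction, the assignment $a_i\mapsto[X_i:X_i^*]\in K\mathbf P^1$ preserves every predicate $\|P\|$. By (Dist) it is well defined and isometric. It preserves $\infty$ because $\langle X_i^*\rangle=\operatorname{dist}(a_i,\infty)$. So we may regard $M$ as a substructure of $K\mathbf P^1$ whose finite points generate the field $K$.

*Finding roots in $M$.* Let $f\in K[Y]$ be monic of degree $e\ge1$, with roots $z_1,\dots,z_e$ in an algebraically closed valued extension $L$ of $K$. Clearing denominators, a non-zero scalar multiple of $f$ equals $P(a,Y)$, where $P\in\mathbf Z[X,Y]$, $\deg_YP=e$, and $a$ is a tuple of finite points of $M$. Then
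$$\|P(a,y)\|=C\prod_{i=1}^e\operatorname{dist}(y,z_i),$$
with $C>0$ independent of $y$. As $M$ is complete, it is closed in $L\mathbf P^1$. So $\inf_{y\in M}\|P(a,y)\|=0$ forces some $z_i$ to lie in $M$.

For $e=1$, axiom (Lin) now gives $M=K\mathbf P^1$. Under ACMVF the argument applies to every $e$, so $K$ is algebraically closed. Its absolute value is non-trivial because $\|y\|$ takes values arbitrarily close to $\frac12$. ∎

**Proof of Theorem A.** Lemma 5 and Corollary 4 show that ACMVF eliminates quantifiers.

The theory ACMVF contains MVF. By Lemma 5 and Kürschák's theorem, every model $M$ of MVF embeds in a model of ACMVF. By quantifier elimination, any two models of ACMVF containing $M$ give the same value to every sentence with parameters in $M$. These three properties say that ACMVF is the model completion of MVF. ∎

## 5. Supplement: quantifying over a variety

Ben Yaacov also proves that projective algebraic sets are definable [1, §2]. He uses Noether normalisation, induction on dimension, and a lemma on unions and intersections of definable sets. The argument of §§2–3 gives this result directly.

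Fix an algebraically closed non-trivially valued field $K$. Let variables range over projective spaces of any dimension, with coordinates normalised to have maximum absolute value $1$. Allow forms to have coefficients in $K$. Call a function *basic* if it is a continuous function of finitely many $|F|$.

**Corollary 6.** *Let $V\subseteq K\mathbf P^n$ be non-empty and Zariski closed, and let $\varphi(x,y)$ be basic. Then $\sup_{y\in V}\varphi(x,y)$ is a uniform limit of basic functions of $x$. In particular, so is*
$$\operatorname{dist}(x,V)=\inf_{y\in V}\max_{i,j}|x_iy_j-x_jy_i|.$$

*Proof.* We may assume that $V$ is irreducible, of dimension $\ell$. After rescaling, Lemma 3 reduces us to the case of a ratio.

For each $d\ge1$ there is a non-zero polynomial $\operatorname{Res}_V(g_0,\dots,g_\ell)$ in the coefficients of $\ell+1$ forms of degree $d$ that vanishes exactly when they have a common zero on $V$. This is the Chow form [5] of the $d$th Veronese image of $V$.

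Fix all its arguments except one, say $g$. If the fixed forms have infinitely many common zeros on $V$, then $\operatorname{Res}_V$ vanishes for all $g$. Otherwise its zero set is a finite union of hyperplanes $g(a)=0$ with $a\in V$. By the Nullstellensatz, it is in either case a constant times a product of factors $g(a)$ with $a\in V$. This replaces (1), in each argument.

Now use $\operatorname{Res}_V$ in Proposition 2, with $\ell+1$ blocks of variables in place of $S,T$ and with all monomials of degree $d$ in place of $Y^d,Y^{*d}$. Define $r_k$ from the terms of total degree $k$ in the zeroth variables of the blocks. Then $r_0$ has a positive constant term because $\operatorname{Res}_V\ne0$.

In the proof of $\lambda\le\mu$, adjust the zeroth coordinate of every block. In the proof of $\mu\le\lambda$, change the weight from $\rho$ to $0$ one block at a time. This gives (2) with the supremum over $V$ and the maximum over all $k\ge1$ that occur. The proof of Theorem B(2) then applies, with degrees raised using all monomials in $y$ of the required degree. ∎
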